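\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\HH}{\mathrm H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\bv}{\mathbf v}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\bFil}{\overline{\mathrm{Fil}}{}}
\newcommand{\PP}{\mathrm P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
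\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\aug}{aug}

\begin{document}

\title[Periods of Heegner cycles]{Periods of Heegner cycles and\\ the Bloch--Kato conjecture in analytic rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of even weight at least $4$ on $\Gamma_0(N)$. The central derivative of its $L$-function is governed by the height of a Heegner cycle, whereas Kolyvagin's method requires the \'etale class of that cycle to be non-zero. We connect the two by means of the period theorem for mixed cohomology recently announced by OpenAI, which we take as a hypothesis. We prove that the $2$-adic Heegner class is non-zero exactly when the central derivative is. We deduce the rank part of the Bloch--Kato conjecture for $f$ in analytic rank one at the primes above $2$, and the rank formula of Beilinson and Bloch in analytic rank at most one, modulo the kernel of the complex Abel--Jacobi map. The main step shows that the height of a cohomologically split Heegner cycle cannot involve the logarithm of a split prime. We also find that a simple central zero is shared by all Galois conjugates of~$f$.
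\end{abstract}
\maketitle

\section{Introduction}

In what follows, $\Qb$ is the field of algebraic numbers in $\C$, $p$ is a prime, and $f$ is a normalized newform of weight $2k\geq 4$ on $\Gamma_0(N)$, with Fourier coefficients $a_n$ and coefficient field $E\subset\R$.
\medskip

\paragraph{\textbf{From de\,Rham--Betti classes to extensions}}
Kreutz, Shen and Vial \cite{KSV} study the cohomology classes that have algebraic coordinates in both Betti and de\,Rham cohomology. Grothendieck's period conjecture predicts that these are linear combinations of rational classes of motivic origin, and they confirm this in several cases for abelian and hyper-K\"ahler varieties.

In December 2026, OpenAI \cite{Op1,Op2} announced a general theorem on the cohomology, pure or mixed, of varieties over number fields. It says that the connected $2$-adic monodromy group is defined over $\Q$, contains the Mumford--Tate group, and preserves the algebraic relations between periods. We state it for a prime $p$ as Hypothesis~\ref{H:P} and call it $\PP(p)$; the announced case is $p=2$. It implies that de\,Rham--Betti classes with coefficients are linear combinations of Hodge classes (Remark~\ref{R:dRB}), so that their algebraicity becomes a case of the Hodge conjecture.

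This paper turns to the cycles that are homologically trivial. Their invariants are extension classes, and their periods are expected to give derivatives of $L$-functions. We show that $\PP(p)$ allows one to carry the theorem of Gross--Zagier and Kolyvagin over to higher weight.
\medskip

\paragraph{\textbf{Heegner classes and central derivatives}}
For a place $\lambda\mid p$ of $E$, let $V_\lambda$ be the two-dimensional Galois representation attached to $f$, twisted so that its determinant is the cyclotomic character. A \emph{Heegner field} is an imaginary quadratic field $K$ of odd discriminant $D<-3$ in which the primes dividing $N$ split. We write $\epsilon_K$ for its character and $L(f/K,s)=L(f,s)L(f\otimes\epsilon_K,s)$. The Heegner cycle of $K$ has a class $\zeta_{K,\lambda}$ in the Bloch--Kato Selmer group $\HH^1_{\mathrm f}(K,V_\lambda)$; see Definition~\ref{D:Heegner}.

\begin{mainthm}[Theorem~\ref{T:nonvanishing}]\label{M:1}
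Assume $\PP(p)$. For every Heegner field $K$ and every $\lambda\mid p$,
\[
\zeta_{K,\lambda}\neq0\quad\Longleftrightarrow\quad L'(f/K,k)\neq0 .
\]
\end{mainthm}

In weight $2$ this follows from the Gross--Zagier formula \cite{GZ} and the Mordell--Weil theorem. In higher weight the closest results are the following.
\begin{enumerate}[(a)]
\item Zhang \cite{Zhang} expressed $L'(f/K,k)$ as the height of the Heegner cycle.
\item Nekov\'a\v r \cite{Nek92} proved, for $p$ outside a finite set containing $2$, that $\zeta_{K,\lambda}$ spans the Selmer group when it is non-zero.
\item Nekov\'a\v r \cite{Nek95} proved, for suitable ordinary $p$, that $\zeta_{K,\lambda}\neq0$ when the \emph{$p$-adic} $L$-function has non-zero derivative.
\end{enumerate}
To pass from (a) to (b) one customarily assumes that the \'etale Abel--Jacobi map is injective on Chow groups. That remains open, and we do not use it.

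Hypothesis $\PP(p)$ shows that, if $\zeta_{K,\lambda}=0$, then the normalized derivative is a linear combination of logarithms of primes. The difficulty is to show that all its coefficients vanish, including those at $p$ and at the primes dividing $N$. For a prime that splits in $K$ we do this by writing Heegner divisors as norms from ring class fields in which that prime has large residue degree. This is a tame version of the way Perrin-Riou \cite{PR} uses universal norms to annihilate local heights. We reach the other primes by changing $K$. No intersection theory on integral models is needed.
\medskip

\paragraph{\textbf{The conjectures of Beilinson, Bloch and Kato}}
Let $W/\Q$ be the smooth projective Kuga--Sato variety of dimension $2k-1$ and level $3N$. The conjugates of $f$ cut out a direct summand $\cH_f$ of $\HH^{2k-1}(W,\Q(k))$, of dimension $2$ over $E$ \cite{Scholl}. The conjectures of \cite{Beilinson,BK} predict that $\rho=\ord_{s=k}L(f,s)$ is the rank of both the Chow group and the Selmer group of this motive.

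\begin{mainthm}[see \S\ref{SS:end}]\label{M:2}
Assume $\PP(p)$ and suppose that $\rho\leq1$. Then:
\begin{enumerate}[(i)]
\item for every $\lambda\mid p$, the space $\HH^1_{\mathrm f}(\Q,V_\lambda)$ has dimension $\rho$ and is spanned by classes of algebraic cycles;
\item the image of the complex Abel--Jacobi map
$\mathrm{CH}^k(W)_{\mathrm{hom}}\otimes\Q\to\Ext^1_{\mathrm{MHS}}(\Q,\cH_f)$
has dimension $\rho$ over $E$.
\end{enumerate}
\end{mainthm}

For $\rho=0$, part (i) is an unconditional theorem of Kato \cite{Kato}. We make no assumption on the level or on the residual representation, and $f$ may have complex multiplication.
\medskip

\paragraph{\textbf{Conjugate newforms}}
The order of vanishing at the centre is expected to be the same for all conjugates $f^\sigma$, where $\sigma\colon E\to\R$. Shimura \cite{Shimura} proved this for order zero, and Gross and Zagier \cite{GZ} proved it for order one in weight $2$.

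\begin{mainthm}[Corollary~\ref{C:conjugates}]\label{M:3}
Assume $\PP(p)$ for one prime $p$. If $L(f,s)$ has a simple zero at $s=k$, then so does $L(f^\sigma,s)$ for every $\sigma$.
\end{mainthm}

\paragraph{\textbf{Outline}}
The formal consequences of $\PP(p)$ are collected in \S\ref{S:periods}. In \S\ref{S:Heegner} we describe Heegner cycles and their periods. Theorems~\ref{M:1} and~\ref{M:3} are proved in \S\ref{S:derivative}. In \S\ref{S:Selmer} we run Kolyvagin's argument at an arbitrary prime and deduce Theorem~\ref{M:2}.
\medskip

\paragraph{\textbf{Note}}
The three theorems are conditional. We know the preprints \cite{Op1,Op2} only through the accounts in \cite{Diaz,Xiang}, and we have not checked their proofs. This is why $\PP(p)$ is kept as an explicit hypothesis. With the announced case $p=2$, Theorem~\ref{M:1} and Theorem~\ref{M:2}(i) cover only the places above $2$. The conclusions of Theorem~\ref{M:2}(ii) and Theorem~\ref{M:3} involve no prime.

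\section{Periods and extensions}\label{S:periods}

\subsection{The period hypothesis}
Let $F\subset\Qb$ be a number field and $\Gamma_F=\Gal(\Qb/F)$. A \emph{geometric system} over $F$ is a finite direct sum $H$ of Tate twists of groups $\HH^n(X,X_0)$, where $X$ is smooth and quasi-projective over $F$ and $X_0\subset X$ is a smooth divisor, possibly empty. Its Betti realization $H_{\mathrm B}$ is a rational mixed Hodge structure, and $\Gamma_F$ acts on $H_{\mathrm B}\otimes\Q_p$. The columns of its \emph{period matrix} $\Pi$ express an $F$-basis of de\,Rham cohomology in a basis of $H_{\mathrm B}$.

\begin{hyp}[$\PP(p)$]\label{H:P}
For every geometric system $H$ over a number field $F$, there is a connected algebraic $\Q$-subgroup $G\subset\mathrm{GL}(H_{\mathrm B})$ such that:
\begin{enumerate}[(a)]
\item $G_{\Q_p}$ is the identity component of the Zariski closure of the image of $\Gamma_F$;
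\item $G$ contains the Mumford--Tate group of $H_{\mathrm B}$;
\item a polynomial over $\Q$ that vanishes at $\Pi$ vanishes at $g\Pi$ for all $g\in G(\C)$.
\end{enumerate}
\end{hyp}

For $p=2$, parts (a) and (c) belong to \cite[Thm.~7.3]{Op1} and are quoted as assertion (O) in \cite[\S8.1]{Diaz}. Part (b) is what we need of the dyadic comparison theorem, called (M) there. We assume $\PP(p)$ for the rest of this section.

A \emph{subquotient} over $F$ is a space $H'/H''$, where $H''\subset H'\subset H_{\mathrm B}$ are rational subspaces that become $\Gamma_F$-stable after tensoring with $\Q_p$. A \emph{morphism} of subquotients is a $\Q$-linear map that becomes $\Gamma_F$-equivariant. Finitely many subquotients always come from a single $H$. By (a), its group $G$ acts on them and commutes with their morphisms. By (b), they are mixed Hodge structures and their morphisms respect these structures. We write $W_\bullet$ and $\Fil^\bullet$ for the weight and Hodge filtrations.

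\begin{lem}\label{L:tau}
For each $g\in G(\Q)$ there is an automorphism $\tau$ of $\C$ over $\Qb$ with $\tau(\Pi)=g\Pi$. For any subquotient $B$ of $H$, the action of $\tau$ on the coefficients of $B\otimes\C$ satisfies $\tau(\Fil^\bullet)=g\,\Fil^\bullet$.
\end{lem}

\begin{proof}
Let $\mathcal Z$ be the Zariski closure of $\Pi$ over $\Q$. By (c) it is stable under $G(\Q)$, which is Zariski dense in $G$. As $G$ is connected, it preserves each irreducible component of $\mathcal Z_{\Qb}$. Thus $\Pi$ and $g\Pi$ are generic points of the same component. The resulting automorphism of the field $\Qb(\Pi)$ extends to $\C$. The last assertion holds because the Hodge filtration of de\,Rham cohomology is defined over $F$.
\end{proof}

\begin{rmk}\label{R:dRB}
Suppose that $\alpha_{\mathrm B}=\Pi\alpha_{\mathrm{dR}}$, where both vectors have algebraic coordinates. Applying $\tau$ gives $g\alpha_{\mathrm B}=\alpha_{\mathrm B}$. Hence the $\Qb$-de\,Rham--Betti classes of \cite{KSV} are $\Qb$-linear combinations of rational $G$-invariant classes, and these are Hodge classes.
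\end{rmk}

\subsection{Relations between extensions}
An extension of subquotients $0\to M\to B\to\Q\to0$ has an \emph{\'etale invariant} in $\HH^1(F,M\otimes\Q_p)$ and a \emph{Hodge invariant} in $\Ext^1_{\mathrm{MHS}}(\Q,M)$.

\begin{prop}\label{P:relations}
Let $M$ be pure of negative weight, and let $B_1,\dots,B_n$ be extensions of $\Q$ by $M$. Let $R\subset\Q^n$ be the space of linear relations among their Hodge invariants. Then the space of $\Q_p$-linear relations among their \'etale invariants is $R\otimes\Q_p$.
\end{prop}

\begin{proof}
Push out $\bigoplus B_i$ along the sum $M^n\to M$ to get $0\to M\to B\to\Q^n\to0$. A vector of $\Q_p^n$ is an \'etale relation if and only if it has a $\Gamma_F$-invariant lift. By averaging, it is enough for a lift to be invariant under an open subgroup. So by (a) the space of \'etale relations is $R'\otimes\Q_p$, where $R'$ is the image of $B^G$.

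The space $R$ is the image of $B\cap\Fil^0$, and $R'\subset R$ by (b). Conversely, let $b\in B\cap\Fil^0$ and $g\in G(\Q)$. Lemma~\ref{L:tau} gives $b=\tau b\in g\,\Fil^0$. Hence $g^{-1}b-b$ lies in $M\cap\Fil^0$, which is zero because the weight is negative. Thus $b\in B^G$.
\end{proof}

\subsection{Heights}\label{SS:heights}
Let $B$ be a mixed Hodge structure with weights in $\{-2,-1,0\}$. Let $b\in\gr^W_0B$ be a Hodge class and let $a\colon W_{-2}B\to\Q(1)=2\pi i\,\Q$ be a morphism. Since $\gr^W_{-1}B_\C=\Fil^0\oplus\bFil^0$, there are lifts $e_1\in\Fil^0$ and $e_2\in\bFil^0$ of $b$ with $e_1-e_2\in W_{-2}B_\C$. They are unique modulo $\Fil^0W_{-2}$ and $\bFil^0W_{-2}$, on which $a$ vanishes. So the \emph{height}
\[
\hgt(a,b)=a(e_1-e_2)\in\C
\]
is well defined. For extensions of $\Q$ by $\Q(1)$ it is a linear function of the Hodge invariant.

For $u\in F^\times\setminus\{1\}$, the \emph{Kummer extension} $\HH^1(\mathbb G_m,\{1,u\})(1)$ has height $\log|u|^2$. Up to a universal sign, its \'etale invariant is the Kummer class of $u$.

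\begin{cor}\label{C:Kummer}
Let $B$ be a subquotient over $F$ which is an extension of $\Q$ by $\Q(1)$. There is an element $u\in F^\times\otimes\Q$ such that $B$ has height $\log|u|^2$ and its \'etale invariant is, up to sign, the Kummer class of $u$.
\end{cor}

\begin{proof}
The \'etale invariant is unramified outside a finite set $\Sigma$ containing the places above $p$. It therefore lies in $\cO_{F,\Sigma}^\times\otimes\Q_p$. Apply Proposition~\ref{P:relations} to $B$ and the Kummer extensions of a basis of the $\Sigma$-units modulo torsion.
\end{proof}

\section{Heegner cycles and their periods}\label{S:Heegner}

This section does not use $\PP(p)$. We put $r=k-1\geq1$ and fix a Heegner field $K$ of discriminant~$D$. The ring class field of conductor $n$ is denoted by $K[n]$.

\subsection{The local system}
To an elliptic curve $A$ we attach the weight zero structure
\[
\V_A=\mathrm{Sym}^{2r}\HH_1(A,\Q)\otimes\big(\textstyle\bigwedge^2\HH_1(A,\Q)\big)^{-r}.
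\]
Isogenies induce isomorphisms between these spaces, and scalars act trivially. This defines a local system $\V$, with an integral lattice $\mathbb L$, on the fine modular curve $Y'=Y(3N)$ over $\Z[1/3N]$. Both descend to $Y=Y_0(N)$ away from $j=0,1728$. By cohomology of $Y$ with coefficients in $\V$ we mean the invariants in the corresponding cohomology of $Y'$. All such groups used below are direct summands of geometric systems built from the $2r$-th fibre power of the universal elliptic curve.

Over the upper half-plane, with coordinate $z$ and $y=\operatorname{Im}z$, we identify $\V$ with the polynomials in $X$ of degree at most $2r$. Then $\Fil^j$ consists of the multiples of $(X-z)^{r+j}$, and
\[
\bv(z)=\Big(\frac{(X-z)(X-\bar z)}{2y}\Big)^{r}
\]
is a real $\mathrm{GL}_2^+(\R)$-equivariant section of type $(0,0)$. We normalize the invariant symmetric form on $\V$ by $\langle\bv,\bv\rangle=1$. It is rational, since $\bv(i)$ is.

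Let $x\in Y(\Qb)$ have complex multiplication by the order of conductor $n$ in $K$; we call $n$ the conductor of $x$. Put $v_x=|D|^{r/2}\bv(x)$. This is the $r$-th power of the binary quadratic form attached to the endomorphism $\sqrt D$, normalized by its action on the Lie algebra. Consequently $v_x\in n^{-r}\mathbb L_x$, the vectors $v_x$ correspond under isogenies, and
\begin{equation}\label{E:sign}
\gamma v_x=\epsilon_K(\gamma)^r\,v_{\gamma x}\qquad(\gamma\in\Gamma_\Q).
\end{equation}
A \emph{CM divisor} is a rational linear combination $P=\sum n_x x$ of such points. We set
\[
[P]=(n_xv_x)\in\bigoplus\V_x,\qquad
[P]^\vee=\sum n_x\langle\,\cdot\,,v_x\rangle\colon\bigoplus\V_x(1)\to\Q(1).
\]

\subsection{Heegner classes}
Let $\cH\subset\HH^1(Y,\V(1))$ be the cuspidal cohomology. It is pure of weight $-1$, and the cusps contribute only in weight $2r>0$. For disjoint finite sets $Z,Z'$ of CM points, put
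\[
B(Z,Z')=W_0\,\HH^1(Y\setminus Z',Z;\V(1)).
\]
Its graded pieces in weights $-2$, $-1$, $0$ are $\bigoplus_{x\in Z}\V_x(1)$, $\cH$ and $\bigoplus_{x\in Z'}\V_x$. Poincar\'e duality pairs $B(Z,\emptyset)$ with $B(\emptyset,Z)$ into $\Q(1)$. On $\cH$ it induces an alternating form $\psi$, which is a polarization up to sign.

For $m$ prime to $N$, let $t_m$ be the $m$-th Hecke correspondence, acting on $\V$ through isogenies. On divisors it is the usual operator, and on modular forms it is $m^{-r}T_m$. We write $\alpha_m=m^{-r}a_m$. The $t_m$ and the Fricke involution $w_N$ are self-adjoint for $\psi$. The conjugates of $f$ cut out the summand $\cH_f\subset\cH$, and $\cH_f\otimes\Q_p=\bigoplus_{\lambda\mid p}V_\lambda$.

Let $P$ be a CM divisor defined over $F\supset K$. Pulling back $B(\emptyset,|P|)$ along $[P]$ gives an extension of $\Q$ by $\cH$. We denote its \'etale invariant by $\AJ(P)$. The map $\AJ$ commutes with the $t_m$ and with $w_N$. The class $\AJ(P)$ is the Abel--Jacobi class of the usual CM cycle on $W$ lying over $P$; see \cite[Ch.~II]{Nek95}.

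\begin{defn}\label{D:Heegner}
Fix an ideal $\mathfrak n$ with $\cO_K/\mathfrak n\simeq\Z/N$. The \emph{Heegner divisor} is
\[
P_K=\sum_{[\mathfrak a]\in\mathrm{Pic}(\cO_K)}(\C/\mathfrak a\to\C/\mathfrak a\mathfrak n^{-1}).
\]
It is defined over $K$, and its complex conjugate is $\bar P_K=w_NP_K$. The \emph{Heegner class} $\zeta_K=(\zeta_{K,\lambda})_\lambda$ is the projection of $\AJ(P_K)$ to $\HH^1(K,\cH_f\otimes\Q_p)$.
\end{defn}

We shall use the following standard properties of $V=V_\lambda$.
\begin{enumerate}[(V1)]
\item An arithmetic Frobenius at $q\nmid Np$ has characteristic polynomial $X^2-\alpha_qX+q$. Its roots have absolute value $\sqrt q$.
\item The restriction of $V$ to $\Gamma_K$ is absolutely irreducible. This follows from \cite{Ribet}, because $f$ cannot have complex multiplication by a field whose discriminant is prime to $N$.
\item Some element of $\Gamma_K$ acts on $V$ by a scalar in $\Z_p^\times\setminus\{1\}$. Indeed $V$ is Hodge--Tate and pure of non-zero weight \cite{Bogomolov}.
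\item For any number field $F$, we have $\HH^1(F_v,V)=0$ if $v\nmid p$, and $\HH^1_{\mathrm f}(F_v,V)=\HH^1_{\mathrm g}(F_v,V)$ if $v\mid p$. This follows from the purity of the local Weil--Deligne representations \cite{Carayol,Saito}. As the cohomology of varieties is de\,Rham \cite{Kisin}, all Abel--Jacobi classes lie in $\HH^1_{\mathrm f}(F,V)$.
\end{enumerate}

\subsection{Higher Green functions}
Following \cite[II.2]{GZ}, let
\[
\cG(z,z')=-2\sum_{\gamma\in\Gamma_0(N)/\pm1}Q_r\big(\cosh d(z,\gamma z')\big),
\]
where $Q_r$ is the Legendre function of the second kind and $d$ is the hyperbolic distance. As a function of $z$ it satisfies $4y^2\partial_z\partial_{\bar z}\cG=r(r+1)\cG$. Near a non-elliptic point $z'$ it has the form $A_1\log|z-z'|^2+A_2$, with $A_1,A_2$ real analytic and $A_1(z')=1$. At a cusp it is a multiple of $y^{-r}$ plus a term that decays exponentially with all its derivatives. We extend $\cG$ bilinearly to divisors with disjoint supports. The $t_m$ are self-adjoint for it.

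The next proposition is known in various forms \cite{Brylinski,Zhang,Mellit,BF}. We include the computation because the rationality of the constant matters.

\begin{prop}\label{P:Green}
Let $P,P'$ be CM divisors supported on the disjoint sets $Z,Z'$. In $B(Z,Z')$ we have
\[
\hgt([P]^\vee,[P'])=|D|^r\,\cG(P,P').
\]
\end{prop}

\begin{proof}
Put $g=|D|^{r/2}\cG(\,\cdot\,,P')$ and $\omega=\partial g\,\bv+g\,\bar\partial\bv$. The section $\bv$ has the same Laplace eigenvalue as $g$. Therefore
\[
d\omega=g\,\partial\bar\partial\bv-\partial\bar\partial g\,\bv=0,
\qquad \omega+\bar\omega=d(g\bv).
\]
The form $\bar\partial\bv$ takes values in $\Fil^1\V$, because
\[
\partial_{\bar z}\frac{(X-z)(X-\bar z)}{z-\bar z}=\frac{(X-z)^2}{(z-\bar z)^2}.
\]
So $\omega$ lies in $\Fil^1$ of the smooth de\,Rham complex of $\V$. At $Z'$ and at the cusps it is a form of logarithmic growth with values in the canonical extension of $\V$. Such forms compute the Hodge filtration, by the Dolbeault lemma with logarithmic growth \cite[\S2]{BKK}. Thus $\omega$ defines a class $e_1\in\Fil^0\HH^1(Y\setminus Z',Z;\V(1))$, and its residue along $Z'$ is $[P']$.

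At a cusp, placed at $\infty$, the local invariants of $\V$ are spanned by the constant polynomial $1$, and $\langle\bv,1\rangle$ is a multiple of $y^{-r}$. The integral of $\langle\omega,1\rangle$ over the horocycle of height $y$ is independent of $y$ and is $O(y^{-2r-1})$. Hence it vanishes, and $e_1\in B(Z,Z')_\C$.

The conjugate $e_2$ of $e_1$ for the real structure of $\V(1)$ is the class of $-\bar\omega$. So $e_1-e_2$ is the class of $d(g\bv)$, which is the element $(g\bv)|_Z$ of $W_{-2}$. Applying $[P]^\vee$ gives the formula.
\end{proof}

\subsection{The formula of Gross and Zagier}
We only need the analytic half of their work. Let $\Lambda_K$ be the $\Q$-span of the logarithms of the primes that do not split in $K$. The Petersson product $(\cdot,\cdot)$ is the integral over $\Gamma_0(N)\backslash\mathfrak H$.

\begin{thm}[Gross--Zagier]\label{T:GZ}
There is a cusp form $\Phi=\sum b_me^{2\pi imz}$ of weight $2k$ on $\Gamma_0(N)$ with the following properties.
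\begin{enumerate}[(i)]
\item For every newform $f'$ of weight $2k$ on $\Gamma_0(N)$,
\[
L'(f'/K,k)=\frac{2^{4k-1}\pi^{2k}}{(2k-2)!\sqrt{|D|}}\,(f',\Phi).
\]
\item If $m$ is prime to $N$ and is not the norm of an ideal of $\cO_K$, then
\[
m^{-r}b_m\equiv\cG(P_K,t_mP_K)\pmod{\Lambda_K}.
\]
\end{enumerate}
\end{thm}

This is \cite[IV.5 and V.4]{GZ}, summed over the ideal classes. The absence of split primes from the logarithmic terms is \cite[IV, Prop.~4.6]{GZ}. We define
\[
h(f,K)=(h_\sigma)_\sigma\in E\otimes\R,\qquad
h_\sigma=\frac{(2k-2)!\sqrt{|D|}}{2^{4k-1}\pi^{2k}}\cdot\frac{L'(f^\sigma/K,k)}{(f^\sigma,f^\sigma)} .
\]
Thus $h_\sigma$ is the coefficient of $f^\sigma$ in $\Phi$.

We now choose operators that isolate $h(f,K)$. By multiplicity one, there are rational combinations $\theta_1,\dots,\theta_d$ of the $t_m$ that act on $\cH_f$ as a $\Q$-basis of $E$ and kill its Hecke complement. Since $f$ has no complex multiplication by $K$, there is an inert prime $q_0$, dividing none of the indices $m$ involved, with $\alpha_{q_0}\neq0$. We replace each $\theta_i$ by $t_{q_0}\theta_i$. Every index $m$ now involved is exactly divisible by $q_0$, so it is not a norm.

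Let $Z'$ be the union of the supports of the $t_mP_K$ and $t_m\bar P_K$ for these $m$. All points of $Z'$ have conductor divisible by $q_0$. Let $n$ be $1$ or a sufficiently large split prime. Computing the first Fourier coefficient of $t_n\theta_i\Phi$ in two ways gives
\begin{equation}\label{E:GZ}
\Tr\big(\theta_i\alpha_n\,h(f,K)\big)\equiv\cG(t_nP_K,\theta_iP_K)\pmod{\Lambda_K},
\end{equation}
where $\Tr$ is the linear extension of $\Tr_{E/\Q}$.

\section{Heegner classes and central derivatives}\label{S:derivative}

We assume $\PP(p)$ in this section and keep the notation $\theta_i$, $Z'$. We first examine $h(f,K)$ when the Heegner class vanishes, and then when it does not.

\subsection{Independence of the place}

\begin{lem}\label{L:lambda}
If $\zeta_{K,\lambda}=0$ for one $\lambda\mid p$, then $\zeta_K=0$.
\end{lem}

\begin{proof}
The annihilator of $\zeta_K$ in $E\otimes\Q_p$ is the space of relations among the classes $\AJ(\theta_iP_K)=\theta_i\zeta_K$. By Proposition~\ref{P:relations} it is spanned by elements of $E$. If it is non-zero, it therefore contains a unit.
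\end{proof}

\subsection{The case of a vanishing class}
We need auxiliary ring class fields in which a given prime has large residue degree.

\begin{lem}\label{L:primes}
Let $\lambda\mid p$, and let $l=\mathfrak l\bar{\mathfrak l}$ be a prime that splits in $K$, possibly equal to $p$. There is a sequence of split primes $q\to\infty$ such that $\alpha_q-2$ tends to a non-zero limit in $E_\lambda$, while the residue degree $d_q$ of $\mathfrak l$ in $K[q]$ tends to $0$ in $\Z_p$.
\end{lem}

\begin{proof}
Let $\varpi$ generate a positive power of $\mathfrak l$ and put $\eta=\varpi/\bar\varpi$. This is not a root of unity. So its Kummer homomorphism $\chi\colon\Gamma'\to\Z_p(1)$ on $\Gamma'=\Gamma_{K(\mu_{p^\infty})}$ is non-zero, and the set where $\chi\neq0$ is dense in $\Gamma'$.

The open set of elements of $\Gamma'$ whose trace on $V_\lambda$ differs from $2$ is non-empty. Otherwise the normal subgroup $\Gamma'$ would act unipotently, hence trivially by (V2), and the image of $\Gamma_K$ would be abelian. Choose $\gamma\in\Gamma'$ in both sets. By Chebotarev's theorem there are primes $\mathfrak q\mid q$ of degree one whose Frobenius elements tend to $\gamma$ on $V_\lambda$ and on the $p$-power roots of $\eta$. Then $\alpha_q-2$ has a non-zero limit.

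Given $m$, we eventually have $q\equiv1\bmod p^m$, and $\eta^{(q-1)/p^m}$ is congruent modulo $\mathfrak q$ to the image of $\chi(\gamma)$ in $\mu_{p^m}$. Hence the order of $\eta$ modulo $\mathfrak q$ tends to $0$ in $\Z_p$. Finally, $d_q$ is the order of $\mathfrak l$ in $\mathrm{Pic}(\Z+q\cO_K)$. As $\cO_K^\times=\{\pm1\}$, we get $\varpi^{d_q}\in\Z+q\cO_K$, and so $\eta^{d_q}\equiv1\bmod\mathfrak q$.
\end{proof}

\begin{prop}\label{P:zero}
Suppose that $\zeta_K=0$. Then $h(f,K)=\sum_l\beta_l\otimes\log l$ is a finite sum over primes $l$, with $\beta_l\in E$. Moreover, $\beta_l=0$ whenever $l$ splits in $K$.
\end{prop}

The coefficients $\beta_l$ are unique, since the $\log l$ are linearly independent over $\Q$.

\begin{proof}
\emph{Step 1: the values of the Green function are logarithms.}
Since $\AJ(\theta_iP_K)=0$, Proposition~\ref{P:relations} and its proof give a rational $G$-invariant lift $\Psi_i\in B(\emptyset,Z')$ of $[\theta_iP_K]$. An open subgroup of $\Gamma_K$ has no invariants on $\cH\otimes\Q_p$, so $\Psi_i$ is fixed by all of $\Gamma_K$.

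Let $P$ be a CM divisor over $K$ that avoids $Z'$. Pull back $B(|P|,Z')$ along $\Psi_i$ and push it out along $[P]^\vee$. The result is an extension of $\Q$ by $\Q(1)$ of height $\hgt([P]^\vee,[\theta_iP_K])$. Let $u_i(P)\in K^\times\otimes\Q$ be the element given by Corollary~\ref{C:Kummer}. By Proposition~\ref{P:Green},
\begin{equation}\label{E:unit}
|D|^r\,\cG(P,\theta_iP_K)=\log\mathrm N_{K/\Q}\,u_i(P).
\end{equation}
Take $P=P_K$ and use \eqref{E:GZ} with $n=1$. Each $\Tr(\theta_ih(f,K))$ is then a rational combination of logarithms of primes. As the trace form is non-degenerate, the first assertion follows.
\smallskip

\emph{Step 2: a bound for denominators.}
Let $Y^\circ$ be the complement in $Y_K$ of $Z'$ and of the points with $j=0,1728$. The local system $\V$ has no invariants on $Y^\circ_{\Qb}$. By the Hochschild--Serre spectral sequence, $\Psi_i$ comes from a unique class
\[
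\widetilde\Psi_i\in\HH^1\big(\pi_1(Y^\circ),\V(1)\otimes\Q_p\big).
\]
For a closed point $x$, the obstruction to lifting $\Psi_i$ to a Galois-invariant class relative to $x$ is $\pm x^*\widetilde\Psi_i$. Hence, if $P=\sum n_xx$ is written as a sum of closed points of $Y^\circ$, the Kummer class of $u_i(P)$ is
\begin{equation}\label{E:cor}
\pm\sum_xn_x\cores_{K(x)/K}\langle x^*\widetilde\Psi_i,v_x\rangle .
\end{equation}
A continuous cocycle on a profinite group has bounded denominators. Also $v_x\in\mathbb L_x\otimes\Z_p$ if the conductor of $x$ is prime to $p$. So there is a constant $C$ such that $p^C\langle x^*\widetilde\Psi_i,v_x\rangle$ comes from $\HH^1(K(x),\Z_p(1))$ for all such $x$.
\smallskip

\emph{Step 3: split primes.}
Let $l=\mathfrak l\bar{\mathfrak l}$ be split, and let $q$ run through the sequence of Lemma~\ref{L:primes}. The divisor $P=t_qP_K-2P_K$ has integer coefficients and consists of points of conductor $q$. It avoids $Z'$, and the residue field of each of its points contains $K[q]$.

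For an extension $F/K$, the valuation maps on $\HH^1(\,\cdot\,,\Z_p(1))$ satisfy
\[
\ord_{\mathfrak l}\circ\cores_{F/K}=\sum_{w\mid\mathfrak l}[\F_w:\F_{\mathfrak l}]\,\ord_w .
\]
Thus \eqref{E:cor} gives $\ord_{\mathfrak l}u_i(P)\in p^{-C}d_q\Z_p$. The same holds for $\bar{\mathfrak l}$, since $K[q]$ is Galois over $\Q$. Now compare the coefficients of $\log l$ in \eqref{E:GZ} and \eqref{E:unit}. The prime $l$ does not occur in $\Lambda_K$, so
\[
|D|^r\Tr\big(\theta_i(\alpha_q-2)\beta_l\big)=\ord_{\mathfrak l}u_i(P)+\ord_{\bar{\mathfrak l}}u_i(P)\ \in\ p^{-C}d_q\Z_p .
\]
This holds for every $i$. Hence $(\alpha_q-2)\beta_l$ tends to $0$ in $E\otimes\Q_p$, and in particular in $E_\lambda$. It follows that $\beta_l=0$.
\end{proof}

\subsection{The case of a non-vanishing class}
Let $\Lambda$ be the $\Qb$-span of the logarithms of all primes.

\begin{prop}\label{P:nonzero}
If $\zeta_K\neq0$, then no component $h_\sigma$ of $h(f,K)$ lies in $\Lambda$.
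\end{prop}

\begin{proof}
Let $\Sigma$ be any finite set of primes containing those that occur in the congruences \eqref{E:GZ} for $n=1$. We construct an automorphism of $\C$ over $\Qb$ that fixes $\log l$ for $l\in\Sigma$ and moves every $h_\sigma$.

Put $Z=|P_K|\cup|\bar P_K|$ and $B=B(Z,Z')$; these are defined over $\Q$. Choose a geometric system $H$ that has $B$ and $B(\emptyset,Z)$ as subquotients, and the Kummer extensions of the $l\in\Sigma$ and $\Q(1)$ as summands. Let $U\subset G$ be the unipotent subgroup that acts trivially on $\gr^WH_{\mathrm B}$. For a CM divisor $P$ supported on $Z$ or on $Z'$, choose a lift $b$ of $[P]$ to $B(\emptyset,Z)$ or $B(\emptyset,Z')$, and put $\xi_P(g)=(g-1)b\in\cH$. This is a cocycle on $G$. Its restriction to $U$ is a $G$-equivariant homomorphism, independent of $b$, and compatible with the $\theta_i$ and $w_N$.
\smallskip

\emph{Step 1: a commutator.}
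The projection of $\xi_{P_K}$ to $\cH_f$ does not vanish on $U$. Otherwise it would be a cocycle on $G/U$. By Hypothesis~\ref{H:P}(b), that group contains the weight cocharacter, which is central and acts on $\cH_f$ by non-trivial scalars. The cocycle would be a coboundary, and $\zeta_K$ would vanish.

The projection of $\xi_{P_K}(U)$ is therefore a non-zero Hodge substructure of $\cH_f$, on which $\psi$ is non-degenerate. Choose $g_1,g_2\in U(\Q)$ such that the projections of $\xi_j=\xi_{P_K}(g_j)$ pair non-trivially. Then $\psi(\xi_1,\theta_i\xi_2)\neq0$ for some $i$.

Let $g$ be the commutator of $g_1$ and $g_2$. It acts trivially on $\Q(1)$ and on the Kummer extensions. Write $g_j=1+\nu_j$ on $B$. Then $g=1+\nu$, where $\nu=\nu_1\nu_2-\nu_2\nu_1$ factors through a map $\gr^W_0B\to W_{-2}B$. By Poincar\'e duality,
\[
[P]^\vee(\nu_ja)=\pm\psi\big(\bar a,\xi_P(g_j)\big)
\]
for $a\in W_{-1}B$ with image $\bar a\in\cH$. Here and below the signs depend only on conventions. Put $\nu(P,P')=[P]^\vee(\nu[P'])$. Since $\psi$ is alternating and $\theta_i$ is self-adjoint,
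\begin{equation}\label{E:corner}
\nu(P_K,\theta_iP_K)=\nu(\bar P_K,\theta_i\bar P_K)=\pm2\,\psi(\xi_1,\theta_i\xi_2).
\end{equation}
For the first equality we used that $\bar P_K=w_NP_K$ and that $w_N$ preserves $\psi$.
\smallskip

\emph{Step 2: its effect on heights.}
Let $\tau$ be attached to $g$ by Lemma~\ref{L:tau}. It fixes $2\pi i$ and $\log l$ for $l\in\Sigma$. Complex conjugation on $Y(\C)$ induces a rational involution $c$ of $B$ with $c\,\Fil^\bullet=\bFil^\bullet$. It acts on $\Q(1)$ by $-1$. We have $\tau(\Fil^0)=g\,\Fil^0$, and hence $\tau(\bFil^0)=cgc\,\bFil^0$.

Let $e_1,e_2$ compute $\hgt=\hgt([P]^\vee,[P'])$ as in \S\ref{SS:heights}. Then $g^{-1}\tau e_1$ and $(cgc)^{-1}\tau e_2$ compute the same height. This gives
\[
\tau(\hgt)-\hgt=[P]^\vee\big((\nu-c\nu c)[P']\big)=\nu(P,P')+\nu(\bar P,\bar P'),
\]
where the last equality follows from \eqref{E:sign}.

Now combine this with \eqref{E:corner}, Proposition~\ref{P:Green} and \eqref{E:GZ}. Writing $h=h(f,K)\in E\otimes\C$, we find
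\[
\Tr\big(\theta_i(\tau h-h)\big)=\pm4|D|^{-r}\psi(\xi_1,\theta_i\xi_2)\qquad(1\leq i\leq d).
\]
These numbers lie in $\Q(1)$ and are not all zero. So $\tau h-h=\beta\otimes2\pi i$ for some $\beta\in E^\times$. As $\tau$ fixes $\Qb$, we conclude that $\tau(h_\sigma)-h_\sigma=2\pi i\,\sigma(\beta)\neq0$ for all $\sigma$.
\end{proof}

\subsection{Changing the quadratic field}
We recall two facts about quadratic twists.
\begin{enumerate}[(T1)]
\item Suppose that $f$ has root number $-1$. Given finitely many primes, there is a Heegner field $K$ in which they split and for which $L(f\otimes\epsilon_K,k)\neq0$ \cite{BFH}.
\item There are non-zero numbers $\Omega^\pm_\sigma$ with the following property \cite[Thm.~1]{Shimura}. Let $\chi$ be a quadratic or trivial character of conductor $n$ prime to $N$, with $\chi(-1)=\pm1$. Then there is $\gamma_\chi\in E$ such that $\sqrt n\,L(f^\sigma\otimes\chi,k)=\sigma(\gamma_\chi)\Omega^\pm_\sigma$ for all $\sigma$.
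\end{enumerate}

\begin{prop}\label{P:some}
If $L(f,s)$ has a simple zero at $s=k$, then $\zeta_K\neq0$ for some Heegner field~$K$.
\end{prop}

\begin{proof}
Suppose that all Heegner classes vanish. By (T1), choose $K_0$ with $L(f\otimes\epsilon_{K_0},k)\neq0$. Then $h(f,K_0)\neq0$, so some prime $l$ has a non-zero coefficient in the expansion of Proposition~\ref{P:zero}. By (T1) again, choose $K_1$ in which $l$ splits and with $L(f\otimes\epsilon_{K_1},k)\neq0$. By (T2) we have $h(f,K_1)=\gamma\,h(f,K_0)$ with $\gamma\in E^\times$. So $\log l$ occurs in $h(f,K_1)$. This contradicts Proposition~\ref{P:zero} for $K_1$.
\end{proof}

\begin{thm}\label{T:nonvanishing}
Let $K$ be a Heegner field and $\lambda\mid p$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\zeta_{K,\lambda}\neq0$;
\item $L'(f^\sigma/K,k)\neq0$ for all $\sigma$;
\item $L'(f/K,k)\neq0$.
\end{enumerate}
\end{thm}

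\begin{proof}
Proposition~\ref{P:nonzero} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assume (iii). The root number of $L(f/K,s)$ is $-1$. So one of the newforms $f$ and $f\otimes\epsilon_K$, say $f_1$, has a simple central zero, and the other has a non-zero central value. By Propositions~\ref{P:some} and~\ref{P:nonzero}, there is a Heegner field $K_1$ for $f_1$ such that $h_{\mathrm{id}}(f_1,K_1)\notin\Lambda$.

We claim that $h_{\mathrm{id}}(f,K)$ is a non-zero algebraic multiple of $h_{\mathrm{id}}(f_1,K_1)$. Both contain the factor $L'(f_1,k)$. The remaining $L$-values are central values of twists of $f$ by two characters of the same parity: either $\epsilon_K$ and $\epsilon_{K_1}$, or $1$ and $\epsilon_K\epsilon_{K_1}$. Their ratio is algebraic by (T2). The ratio $(f_1,f_1)/(f,f)$ is algebraic by Rankin's residue formula, since the series $\sum a_n^2n^{-s}$ of the two forms differ only in the Euler factors at the primes dividing $D$. This proves the claim.

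Hence $h_{\mathrm{id}}(f,K)\notin\Lambda$. Proposition~\ref{P:zero} shows that $\zeta_K\neq0$, and Lemma~\ref{L:lambda} gives (i).
\end{proof}

\begin{cor}\label{C:conjugates}
If $L(f,s)$ has a simple zero at $s=k$, then so does every $L(f^\sigma,s)$.
\end{cor}

\begin{proof}
Choose $K$ as in (T1). By Theorem~\ref{T:nonvanishing}, $L(f^\sigma/K,s)$ has a simple zero. The conjugate $f^\sigma$ has the same Fricke eigenvalue as $f$, hence root number $-1$. So the zero belongs to $L(f^\sigma,s)$.
\end{proof}

\section{The Selmer group}\label{S:Selmer}

The following theorem does not depend on $\PP(p)$. The method is Kolyvagin's \cite{Kolyvagin}, as adapted to higher weight by Nekov\'a\v r \cite{Nek92}. We give a proof because we need $p=2$ and $p\mid N$, which are excluded there.

\begin{thm}\label{T:Kolyvagin}
Let $K$ be a Heegner field, $p$ any prime, and $\lambda\mid p$. If $\zeta_{K,\lambda}\neq0$, then it spans $\HH^1_{\mathrm f}(K,V_\lambda)$.
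\end{thm}

\subsection{Integral classes}
Write $V=V_\lambda$ and let $\cO$ be the ring of integers of $E_\lambda$. The Hecke algebra splits $V$ off from $\HH^1(Y_{\Qb},\V(1))\otimes E_\lambda$, and hence from the cohomology of $Y'$. Let $T\subset V$ be a $\Gamma_\Q$-stable $\cO$-lattice containing the image of $\HH^1(Y'_{\Qb},\mathbb L\otimes\Z_p(1))$. The determinant gives a perfect alternating pairing $\wedge\colon T\times T\to\cO(1)$.

Let $F/K$ be abelian. Let $P$ be a CM divisor over $F$ with integer coefficients and with conductors prime to $p$. As $Y'$ is affine, its Gysin sequence with coefficients in $\mathbb L\otimes\Z_p(1)$ is short exact. It lifts the $V$-component of $\AJ(P)$ to $\HH^1(F,T)$. The torsion of that group is contained in $(V/T)^{\Gamma_{K^{\mathrm{ab}}}}$, which is finite by (V2). We multiply all lifts by the order of this finite group and call the result $\cl(P)$. Then $\cl$ commutes with restriction and corestriction, and $\cl(t_qP)=\alpha_q\cl(P)$ for primes $q\nmid Np$.

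By (V1), all classes with values in $T$ are unramified at the places $v\nmid Np$. The same holds after tensoring $T$ with a lattice on which $\Gamma_K$ acts through a finite quotient unramified at $v$.

Let $q\nmid3Np$ be inert in $K$. Fix a place $w$ of $\Qb$ above $q$ and a Frobenius element $\phi=\phi_q\in\Gamma_\Q$ at $w$. If $F$ has residue field $\F_{q^2}$ at $w$, then $\HH^1(F_w,T)=T/(\phi^2-1)T$.

\begin{lem}\label{L:congruence}
Let $P=\sum x_j$ and $P'=\sum x'_j$ be divisors as above over such a field $F$, with $x'_j$ in the support of $t_qx_j$ for every $j$. Then $\cl(P')=\phi\cl(P)$ in $T/(\phi^2-1)T$.
\end{lem}

\begin{proof}
Cycle classes commute with specialization. So both local classes are computed from the reductions of $[P]$ and $[P']$ on $Y'_{\F_{q^2}}$. The elliptic curves involved have supersingular reduction, and the $q$-isogeny from $x_j$ to $x'_j$ reduces to the Frobenius isogeny, up to isomorphism. It carries $v_{x_j}$ to $v_{x'_j}$, and it acts as $\phi$ on level structures and on $p$-adic Tate modules. Hence the reduction of $[P']$ is the image under $\phi$ of that of $[P]$.
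\end{proof}

\subsection{Derived classes}
Let $\Sigma$ be a finite set of primes of $K$ that is stable under conjugation, contains the divisors of $3NpD$, and generates the class group. Let $M=p^m$. We call a prime $q$ \emph{admissible} if it is inert and outside $\Sigma$, if $M$ divides $q+1$ and $\alpha_q$, and if all $\Sigma$-units are $M$-th powers modulo $q$. Then $\phi_q^2$ acts trivially on $T/M$, by (V1).

For admissible $q$, class field theory gives a cyclic extension $F_q/K$ with group $\Delta_q=\F_{q^2}^\times/(\F_{q^2}^\times)^M$ of order $M$. It is totally ramified at $q$, unramified elsewhere, and split at $\Sigma$. It lies in $K[q]$, because $\F_q^\times$ consists of $M$-th powers. Consequently $\phi_q^2$ is trivial on $F_q$, and every other inert prime splits completely in $F_q/K$. Let $\iota_q$ be a generator of tame inertia at $q$. It generates $\Delta_q$.

\begin{prop}\label{P:derived}
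For $n$ a product of at most two distinct admissible primes, there are classes $\kappa_n\in\HH^1(K,T/M)$, unramified outside $\Sigma$ and $n$, with $\kappa_1=\cl(P_K)$. For every $q\mid n$ they satisfy:
\begin{enumerate}[(i)]
\item $\kappa_n(\iota_q)=\phi_q\,\kappa_{n/q}(\phi_q^2)$;
\item $\kappa_n(\iota_q)\wedge s(\phi_q^2)\equiv0\bmod M$ for every $s\in\HH^1(K,T)$ whose image lies in $\HH^1_{\mathrm f}(K,V)$ and which satisfies $s(\phi_{q'}^2)\equiv0\bmod M$ for any prime $q'\mid n/q$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: construction.}
Let $x_n\in Y(K[n])$ be the standard Heegner points of conductor $n$. They satisfy $\Tr_{K[1]/K}x_1=P_K$ and $\Tr_{K[n]/K[n/q]}x_n=t_qx_{n/q}$. Put $F_n=\prod_{q\mid n}F_q$ and $z_n=\cl(\Tr_{K[n]/F_n}x_n)$. The corestriction of $z_n$ to $F_{n/q}$ is $\alpha_qz_{n/q}$. So the class
\[
y_n=\sum_{j\mid n}\ \prod_{q\mid j}\Big(-\frac{\alpha_q}{M}\Big)\ z_{n/j}\ \in\ \HH^1(F_n,T)
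\]
has zero corestriction to each $F_{n/q}$.

By Shapiro's lemma we view $y_n$ in $\HH^1(K,T\otimes\bigotimes_{q\mid n}\cO[\Delta_q])$. Corestriction then corresponds to the augmentation $\aug$. Let $I_q\subset\cO[\Delta_q]$ be the augmentation ideal and $I_n=\bigotimes_{q\mid n}I_q$. As $T^{\Gamma_{F_n}}=0$, all $\HH^0$ terms vanish in the long exact sequences of the augmentations. Treating one prime at a time, we see that $y_n$ comes from a unique class in $\HH^1(K,T\otimes I_n)$, again written $y_n$. Let $\kappa_n$ be its image under the maps $I_q\to I_q/I_q^2\simeq\cO/M$, where $\iota_q-1\mapsto1$.
\smallskip

\emph{Step 2: proof of (i).}
Write $\phi=\phi_q$, $\iota=\iota_q$ and $T'=T\otimes I_{n/q}$. The decomposition group of $K$ at $q$ acts on $T'$ through $T$ alone. Let $w_0\in T'$ represent the localization of $y_{n/q}$ in $T'/(\phi^2-1)T'$.

The map $\Gal(K[n]/F_n)\to\Gal(K[n/q]/F_{n/q})$ is onto, with kernel of order $(q+1)/M$. By Lemma~\ref{L:congruence}, each conjugate of $z_n$ therefore localizes to $\frac{q+1}{M}\phi$ times the corresponding conjugate of $z_{n/q}$. The same holds with $q$ in place of $n$. So the image of $y_n$ in $\HH^1(K_q,T'\otimes\cO[\Delta_q])=T'/(\phi^2-1)T'$ is the class of
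\begin{equation}\label{E:w}
\frac{(q+1)\phi-\alpha_q}{M}\,w_0=\frac{q\phi^{-1}(\phi^2-1)}{M}\,w_0 ,
\end{equation}
where we used $\alpha_q=\phi+q\phi^{-1}$.

Choose a local cocycle $y$ for $y_n$ with values in $T'\otimes I_q$. Write $y(\iota)=(\iota-1)e$ with $e\in T'\otimes\cO[\Delta_q]$. Subtracting the coboundary of $e$ gives a cocycle that vanishes on inertia, so its values are fixed by $\Delta_q$. Thus
\[
y(\phi^2)-(\phi^2-1)e=w_1\otimes\sum_{\delta\in\Delta_q}\delta,
\]
where $w_1$ represents the class \eqref{E:w}. Applying $\aug$ gives $(\phi^2-1)\aug(e)=-Mw_1$. Since $\phi^2-1$ is injective on $T'$, we get
\[
\aug(e)\equiv-q\phi^{-1}w_0\equiv\phi w_0\pmod{MT'}.
\]
The images of $\aug(e)$ and $w_0$ in $T/M$ are $\kappa_n(\iota)$ and $\kappa_{n/q}(\phi^2)$. This proves (i).
\smallskip

\emph{Step 3: proof of (ii).}
The local Tate pairings of $\kappa_n$ and $s$ add up to zero. Outside $\Sigma$ and $n$, both classes are unramified and the pairing vanishes.

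At $v\in\Sigma$, the decomposition group acts trivially on the group rings, of which $I_n$ is a direct summand. By (V4), $\kappa_n$ is therefore locally the reduction of a class in $\HH^1(K_v,T)$ with image in $\HH^1_{\mathrm f}(K_v,V)$. That space is isotropic, so the pairing vanishes again.

At a prime $q\mid n$, the pairing is a unit times $\kappa_n(\iota_q)\wedge s(\phi_q^2)$. The assertion follows.
\end{proof}

\subsection{Choosing admissible primes}
Let $c$ be complex conjugation, and let $V^\pm$ and $T^\pm$ be its eigenspaces, which have rank one. Let $L/K$ be the field cut out by $T$; it contains $\mu_{p^\infty}$. Let $L'$ be obtained from $L$ by adjoining all $p$-power roots of the $\Sigma$-units, and put $\Gamma''=\Gamma_{L'}$.

For a class $\kappa$ over $K$ with values in $T/M$, $T$ or $V$, and for $g\in\Gamma''$, put
\[
\kappa[g]=\kappa\big((cg)^2\big)=\kappa(cgc)+\kappa(g).
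\]
This is additive in $g$, and $(c\kappa)[g]=c\cdot\kappa[g]$. If $c\kappa=\pm\kappa$, then $\kappa[g]=(1\pm c)\kappa(g)$.

Suppose given $g\in\Gamma''$, the integer $M$, and finitely many classes $\kappa$. By Chebotarev's theorem there are infinitely many $q$, with a suitable place above them, for which $\phi_q$ agrees with $cg$ on a prescribed finite Galois extension of $\Q$. If that extension is large enough, then $q$ is admissible, $\phi_q$ acts on $T/M$ as $c$, and $\kappa(\phi_q^2)\equiv\kappa[g]\bmod M$ for the given classes. We say that such a prime is \emph{adapted to $g$}.

\begin{lem}\label{L:large}
There is a constant $C$, independent of $M$, with the following property. If $\kappa\in\HH^1(K,T/M)$ satisfies $c\kappa=\pm\kappa$ and $\kappa[g]=0$ for all $g\in\Gamma''$, then $p^C\kappa=0$. In particular, $g\mapsto s[g]$ is non-zero for every non-zero eigenvector $s\in\HH^1(K,V)$ of $c$.
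\end{lem}

\begin{proof}
The $\cO$-span of $\kappa(\Gamma'')$ is stable under $\Gamma_K$ and is killed by $1\pm c$. By (V2), the image of $\cO[\Gamma_K]$ has finite index in $\End(T)$. The two-sided ideal of $\End(T)$ generated by $1\pm c$ contains $2$. So that span is killed by a fixed power of $p$.

It remains to bound the exponent of $\HH^1(\Gal(L'/K),T/M)$. By (V3), some element of $\Gamma_K$ acts on $T$ by a scalar $u\neq1$. It is central in $\Gal(L/K)$, so $u-1$ kills $\HH^1(\Gal(L/K),T/M)$. It acts on $\Gal(L'/L)$ by its determinant $u^2$, so $u^2-u$ kills $\Hom_{\Gamma_K}(\Gal(L'/L),T/M)$. We conclude by inflation and restriction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Kolyvagin}]
Write $S=\HH^1_{\mathrm f}(K,V)=S^+\oplus S^-$ and $z=\cl(P_K)$. Choose a sign $\varepsilon$ such that the component $z^\varepsilon\in S^\varepsilon$ is non-zero.
\smallskip

\emph{Step 1: $S^{-\varepsilon}=0$.}
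Let $s\in S^{-\varepsilon}$ be integral and let $g\in\Gamma''$. Apply Proposition~\ref{P:derived} to a single prime adapted to $g$, and let $M$ tend to infinity. We get $cz[g]\wedge s[g]=0$, that is, $z^\varepsilon[g]\wedge s[g]=0$. The two vectors lie on the distinct lines $V^\varepsilon$ and $V^{-\varepsilon}$, so one of them vanishes. A group is not the union of two proper subgroups. Hence $s=0$ by Lemma~\ref{L:large}.
\smallskip

\emph{Step 2: $\dim S^\varepsilon=1$.}
Choose $g\in\Gamma''$ with $z[g]\neq0$. Suppose that $\dim S^\varepsilon\geq2$. As $V^\varepsilon$ is a line, there is a non-zero integral $s\in S^\varepsilon$ with $s[g]=0$. We keep $g$ and $s$ fixed while $M=p^m$ grows.

Let $q$ be adapted to $g$, and put $\kappa'=\kappa_q-\varepsilon c\kappa_q$. By Proposition~\ref{P:derived}(i), $\kappa_q(\iota_q)=\varepsilon z[g]$. Since $\phi_q$ acts on tame inertia by $q\equiv-1$, we have $(c\kappa_q)(\iota_q)=-c\cdot\kappa_q(\iota_q)$. Thus $\kappa'(\iota_q)=2\varepsilon z[g]$, and the order of $\kappa'$ is at least a fixed fraction of $M$. By Lemma~\ref{L:large} there is a constant $C'$, independent of $m$, such that for large $m$ the two subgroups
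\[
\{g':\kappa'[g']\in p^{C'}T/MT\}\qquad\text{and}\qquad\{g':s[g']\in p^{C'}T\}
\]
of $\Gamma''$ are proper. Choose $g'$ outside both, and a prime $q'\neq q$ adapted to $g'$.

We have $s(\phi_q^2)\equiv s[g]=0$. So Proposition~\ref{P:derived}, applied to $n=qq'$ at the prime $q'$, gives $c\,\kappa_q[g']\wedge s[g']\equiv0\bmod M$. Applying $c$ gives also $\kappa_q[g']\wedge s[g']\equiv0$. Hence
\[
\kappa'[g']\wedge s[g']\equiv0\pmod M .
\]
But $\kappa'[g']=(1-\varepsilon c)\kappa_q[g']$ lifts to $T^{-\varepsilon}\setminus p^{C'}T$, while $s[g']\in T^\varepsilon\setminus p^{C'}T$. The valuation of their product is bounded independently of $m$. This is a contradiction for large $m$.
\end{proof}

\subsection{The conjectures of Beilinson, Bloch and Kato}\label{SS:end}

\begin{proof}[Proof of Theorem~\ref{M:2}]
If $\rho=0$, the Selmer groups vanish by \cite[Thm.~14.2]{Kato}. Suppose that $\rho=1$, and choose $K$ as in (T1). By Theorems~\ref{T:nonvanishing} and~\ref{T:Kolyvagin}, the space $\HH^1_{\mathrm f}(K,V_\lambda)$ is the line spanned by $\zeta_{K,\lambda}$.

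Let $w_f$ be the eigenvalue of $w_N$ on $f$. The root number is $(-1)^kw_f=-1$. By \eqref{E:sign} and $\bar P_K=w_NP_K$, complex conjugation acts on $\zeta_{K,\lambda}$ by $(-1)^rw_f=1$. Hence $\HH^1_{\mathrm f}(\Q,V_\lambda)$ is the line spanned by the trace of the Heegner cycle. This proves (i).

For (ii), a homologically trivial cycle $\mathfrak z$ on $W$ defines an extension of $\Q$ by $\cH_f$, obtained from $\HH^{2k-1}(W\setminus|\mathfrak z|)(k)$ by pull-back and projection. Its two invariants are the complex and the \'etale Abel--Jacobi classes of $\mathfrak z$. Let $J$ be the image of the complex Abel--Jacobi map, which is an $E$-vector space through the Hecke correspondences. By Proposition~\ref{P:relations}, $J\otimes\Q_p$ is isomorphic to the $\Q_p$-span of the \'etale classes. That span is an $E\otimes\Q_p$-submodule of $\bigoplus_\lambda\HH^1_{\mathrm f}(\Q,V_\lambda)$ by (V4), and it is everything by (i). Therefore $\dim_\Q J=\rho\,[E:\Q]$.
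\end{proof}

\end{document}
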